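\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{fullpage}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\epsilon}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Failure of the vanishing damping limit for the viscoelastic Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that when the damping in the viscoelastic Navier-Stokes equations is sent to zero, the limit need not be a weak solution of the Oldroyd system. In our example the solutions are smooth and global on $\R^3$, there is no external force, and the initial data converge strongly in the energy space. The deformation tends weakly to zero, but the elastic stress concentrates on an expanding annulus and exerts a force there. The same happens for smooth solutions of the Oldroyd system itself, so that system is not weakly sequentially stable.
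\end{abstract}

\tableofcontents

\section{Introduction}
An incompressible Hookean viscoelastic fluid in $\R^3$, with velocity $u\in\R^3$, pressure $p\in \R$ and deformation $F\in\R^{3\times3}$, obeys the Oldroyd system
\begin{equation}\label{old}
\begin{cases}
\partial_tu+(u\cdot\nabla)u=\Delta u-\nabla p+\nabla\cdot FF^t\\
\partial_tF+(u\cdot\nabla)F=\nabla uF\\
\nabla\cdot u=0,\quad \nabla\cdot F^t=0.
\end{cases}
\end{equation}
The last condition says that each column of $F$ is divergence free. Smooth solutions exist for a short time, and for all time near equilibrium \cite{LLZ}. Weak solutions near equilibrium were constructed in the plane in \cite{HL}.

As a route to weak solutions with large data, Lin, Liu and Zhang \cite{LLZ} considered the damped system
\begin{equation}\label{damp}
\begin{cases}
\partial_tu+(u\cdot\nabla)u=\Delta u-\nabla p+\nabla\cdot FF^t\\
\partial_tF+(u\cdot\nabla)F=\mu\Delta F+\nabla uF\\
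\nabla\cdot u=0,\quad \nabla\cdot F^t=0,
\end{cases}
\end{equation}
whose smooth solutions of finite energy satisfy
\begin{equation}\label{energy}
\frac12\frac{d}{dt}\int_{\R^3}\left(|u|^2+|F|^2\right)dx=-\int_{\R^3}\left(|\nabla u|^2+\mu|\nabla F|^2\right)dx.
\end{equation}
For fixed $\mu>0$ this system has global weak solutions, and Hynd \cite{H} proved a partial regularity theorem of Caffarelli-Kohn-Nirenberg type for it. As $\mu\to0$, the bounds given by \eqref{energy} allow one to pass to the limit in every term except the stress $FF^t$. Both \cite{LLZ} and \cite{H} leave open whether the limit solves \eqref{old}.

For several related models, such a difficulty has been overcome by proving {\it weak sequential stability}: if the initial data of a sequence of solutions converge strongly, then any weak limit is a solution. This was done by Lions and Masmoudi \cite{LM} for the corotational Oldroyd model, and by Masmoudi \cite{M1,M2} for the FENE, FENE-P, Giesekus and Phan-Thien-Tanner models; see \cite{BLW} for recent work in this line. Where no such theorem is available, a defect is admitted into the notion of solution \cite{K,EHL,BCMS}, in the spirit of DiPerna and Majda \cite{DM}. Our main result is that for \eqref{old} the defect does occur, and that it cannot be absorbed into the pressure.

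We write $x=(x',z)$ and identify $x'\in\R^2$ with $(x_1,x_2,0)$. A {\it global smooth solution} is one with $u,F\in C([0,\infty);H^n(\R^3))$ for all $n$. It is uniquely determined by its initial data.

\begin{thm}\label{main}
There are $T>0$, a compactly supported, divergence free field $u_0\in L^2(\R^3)$ that is smooth away from the origin, and global smooth solutions $(u^\mu,F^\mu)$ of \eqref{damp}, one for each small $\mu>0$, with the following properties as $\mu\to0^+$.

\medskip\noindent
$(i)$ $u^\mu(0)\to u_0$ in $H^\sigma$ for all $0\le\sigma<1/2$, and $F^\mu(0)\to0$ in $H^{1/2}\cap L^4$.

\medskip\noindent
$(ii)$ $F^\mu\to0$ almost everywhere and weakly in $L^2(\R^3\times(0,T))$. Every sequence $\mu\to0^+$ has a subsequence along which $u^\mu$ converges in $L^2_{\rm loc}(\R^3\times[0,T])$, and every such limit $u$ solves
\begin{equation}\label{ghost}
\partial_tu+(u\cdot\nabla)u=\Delta u-\nabla p-\rho(x',t)\,\delta_0(z)\,x'\quad\text{in }\R^3\times(0,T).
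\end{equation}
Here, for almost every $t$, the function $\rho(\cdot,t)$ is bounded, nonnegative and supported in an annulus, and $\int_{\R^2}\rho(x',t)\,dx'\ge1$.

\medskip\noindent
$(iii)$ Let $0\le T_1<T_2\le T$. No such limit $(u,0)$ solves \eqref{old} in the sense of distributions on $\R^3\times(T_1,T_2)$, whatever the pressure.

\medskip\noindent
$(iv)$ For all $0\le T_1<T_2\le T$,
$$
\liminf_{\mu\to0^+}\ \mu\int_{T_1}^{T_2}\!\!\int_{\R^3}|\nabla F^\mu|^2dxdt>0.
$$
\end{thm}

The loss of compactness is already present without damping.

\begin{thm}\label{main0}
There is a sequence of global smooth solutions of the Oldroyd system \eqref{old} with properties $(i)$, $(ii)$ and $(iii)$.
\end{thm}

If $|F^\mu|^2$ were uniformly integrable along a subsequence, it would tend to zero in $L^1_{\rm loc}$ by $(ii)$, contradicting $(iii)$. Thus no a priori estimate can improve the integrability given by \eqref{energy}, even when the initial stress is small in $L^2$.

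\begin{cor}
If $\Psi\ge0$ is continuous and $\Psi(a)/a^2\to\infty$ as $a\to\infty$, then $\int_0^T\!\int_{\R^3}\Psi(|F|)\,dxdt\to\infty$ along either of the two families above.
\end{cor}

The exponent $1/2$ for the velocity in $(i)$ cannot be raised. If $u_0\in H^\sigma$ with $\sigma>1/2$, the Navier-Stokes solution $v$ with datum $u_0$ has $\nabla v\in L^1_tL^\infty_x$ for a short time. The relative energy inequality
$$
\frac{d}{dt}\left(\|u^\mu-v\|_{L^2}^2+\|F^\mu\|_{L^2}^2\right)\le2\|\nabla v\|_{L^\infty}\left(\|u^\mu-v\|_{L^2}^2+\|F^\mu\|_{L^2}^2\right)
$$
then gives strong convergence to $(v,0)$ on that time interval.

The theorems have two limitations. The initial data vary along the family, as they may in the stability theorems cited above, and we do not decide whether the same failure occurs for a single datum used for all $\mu$. Also, we work in the finite energy setting of \cite{H}, and our $F$ has only one nonzero column. We do not treat the constraint $\det F=1$, which \eqref{damp} does not preserve.

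The example is driven by a forward self-similar solution of the Navier-Stokes equations whose particle paths issuing from the origin fill, at time $t$, a disc of radius comparable to $\sqrt t$. Such a flow stretches an arbitrarily small elastic ring to a fixed size. By contrast, paths are unique from almost every point for Leray solutions \cite{RS,G}, and from every point for strong solutions with data in $H^{1/2}$ \cite{CL}.

We rely on the self-similar solutions of Jia and \v{S}ver\'ak \cite{JS1} and on a class of globally regular flows found by Lei \cite{L}; both are recalled in section \ref{SS}. Particle paths in similarity variables were studied by Cantwell \cite{C} for a jet driven by a point force. In section \ref{OP} we prove that some unforced self-similar flows do open the origin into a disc. Section \ref{LE} contains linear estimates around such a flow; truncating a self-similar solution and splitting the spectrum of its linearization are ideas from \cite{JS2}, see also \cite{ABC}. In section \ref{TL} we insert a thin elastic layer, control its effect on the flow uniformly in its thickness, and prove both theorems.

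\section{Symmetric solutions}\label{SS}
Set $r=|x'|$, $x^\perp=(-x_2,x_1,0)$, $\jb{x}=(1+|x|^2)^{1/2}$ and $H^\infty=\bigcap_nH^n$. A norm without subscript is the $L^2$ norm. We fix a radial $\chi\in C^\infty_c(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$.

A vector field $v$ is {\it symmetric} if $v(Qx)=Qv(x)$ for every orthogonal matrix $Q$ that maps the $z$-axis to itself. Then $v=v_r(r,z)e_r+v_z(r,z)e_z$, with $v_r$ even and $v_z$ odd in $z$. If $\varphi=\varphi(r,z)$ is odd in $z$, the field
$$
\cK\varphi:=-\nabla\times(\varphi x^\perp)=r\partial_z\varphi\,e_r-(2\varphi+r\partial_r\varphi)e_z
$$
is symmetric and divergence free. We also use the operator
$$
\Delta_*:=\partial_r^2+\frac3r\partial_r+\partial_z^2,
$$
which is the Laplacian of $\R^4\times\R$ acting on functions of $(r,z)$.

\bigskip\noindent
{\bf Reduction to a scalar}. Let $\mu\ge0$ and let $u$ be symmetric. Let $F$ have columns $b,0,0$, where $b=\Pi x^\perp$ and $\Pi=\Pi(r,z,t)$ is even in $z$. Then $(b\cdot\nabla)b=-\Pi^2x'$ and $(b\cdot\nabla)u=\Pi u^\perp$, so \eqref{damp} becomes
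\begin{equation}\label{red}
\begin{cases}
\partial_tu+(u\cdot\nabla)u=\Delta u-\nabla p-\Pi^2x',\quad\nabla\cdot u=0\\
\partial_t\Pi+u\cdot\nabla\Pi=\mu\Delta_*\Pi.
\end{cases}
\end{equation}
The second equation obeys the maximum principle. Since $\Pi=\int_0^1\partial_1b_2(\tau x_1,x_2,z)\,d\tau$, the derivatives of $\Pi$ are bounded by those of $b$ of one order higher.

\bigskip\noindent
{\bf Global regularity}. The pair $(u,b)$ solves the viscous MHD equations with resistivity $\mu$. Lei \cite[Theorems 1.1 and 1.2]{L} proved, for $\mu=0$ and for $\mu>0$, that these have a unique global strong solution when the data are in $H^2$, the velocity is axisymmetric without swirl, and $b=\Pi x^\perp$ with $\Pi$ axisymmetric and bounded. By uniqueness our symmetries persist. By the usual energy estimates, data in $H^\infty$ give global smooth solutions, which depend continuously on the data on bounded time intervals.

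\bigskip\noindent
{\bf Self-similar solutions}. The field
$$
u_*:=\cK\left(z/|x|^2\right)
$$
is homogeneous of degree $-1$ and smooth away from the origin.

\begin{defn}
A {\it profile of amplitude} $A\ge0$ is a smooth, symmetric, divergence free field $V$ such that
\begin{equation}\label{prof}
-\Delta V-\tfrac12V-\tfrac12(x\cdot\nabla)V+(V\cdot\nabla)V+\nabla P=0
\end{equation}
for some $P$, and $\nabla^n(V-Au_*)=O(|x|^{-3-n})$ as $|x|\to\infty$ for each $n\ge0$.
\end{defn}

In this case $t^{-1/2}V(x/\sqrt t)$ solves the Navier-Stokes equations with datum $Au_*$.

\begin{prop}\label{branch}
For each $A_0>0$ there is a set of profiles which contains $0$ and a profile of amplitude $A_0$, is connected in $W^{1,\infty}(\R^3)$, and is bounded in $W^{n,\infty}(\R^3)$ for every $n$.
\end{prop}

\begin{proof}
We use two results of \cite{JS1}. Let $\mathcal B$ be the space of divergence free $C^1$ fields with finite norm $\sup(\jb x^2|v|+\jb x^3|\nabla v|)$, and put $V=Ae^\Delta u_*+v$. In section 5 of \cite{JS1}, equation \eqref{prof} is written as
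$$
v+\mathcal G((V\cdot\nabla)V)=0,
$$
where $\mathcal G$ is the solution operator of its linear part, and $(A,v)\mapsto\mathcal G((V\cdot\nabla)V)$ is shown to be continuous and compact from $[0,A_0]\times\mathcal B$ to $\mathcal B$. By the a priori estimate in section 4 of \cite{JS1}, all solutions are smooth and satisfy $|\nabla^nv|\le C(n,A_0)\jb x^{-3-n}$. Since $\nabla^n(e^\Delta u_*-u_*)=O(|x|^{-3-n})$, the symmetric solutions give profiles.

The map above preserves the closed subspace of symmetric fields. When $A=0$, testing \eqref{prof} with $v$ gives $\|\nabla v\|^2+\frac14\|v\|^2=0$. So $v=0$ is then the only solution, and its index is $1$ because the map is quadratic. The Leray-Schauder continuation theorem \cite{LS}, applied in the symmetric subspace, gives a connected set of solutions joining $A=0$ to $A=A_0$.
\end{proof}

\section{A self-similar flow that opens the origin}\label{OP}
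For a profile $V$, define
$$
\kappa(V):=\sup_{r>0}\frac{V_r(r,0)}{r},\qquad f(r):=V_r(r,0)-\frac r2.
$$
The plane $z=0$ is invariant under the flow of $t^{-1/2}V(x/\sqrt t)$. A particle in this plane is at distance $\sqrt t\,\xi(\log t)$ from the origin, where $\dot\xi=f(\xi)$. If $\kappa(V)>1/2$, then $f$ has a positive zero $\bar\xi$, and all the paths with $0\le\xi\le\bar\xi$ start at the origin.

\begin{prop}\label{open}
There is $A_0$ such that $\kappa(V)>2/3$ for every profile of amplitude $A\ge A_0$.
\end{prop}

The idea is that in similarity variables circulation flows in from infinity at a fixed rate, and at high Reynolds number viscosity removes it only after a long time. A large amount must therefore accumulate. We will see that this is impossible if $\kappa(V)\le2/3$.

Let $A\ge1$ and $\nu=1/A$. Until Proposition \ref{open} is proved, we replace $V$ by $A^{-1/2}V(A^{1/2}x)$. This leaves $\kappa$ unchanged, replaces $\Delta$ by $\nu\Delta$ in \eqref{prof}, and makes $V$ asymptotic to $u_*$. Constants $C$ will not depend on $\nu$ or $V$. The function $\Omega:=(\partial_rV_z-\partial_zV_r)/r$ is smooth and odd in $z$, and the vorticity equation reads
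$$
\cN\Omega=0,\qquad\text{where}\quad\cN g:=-\nu\Delta_*g+\nabla\cdot\left((V-x/2)g\right).
$$
We compare $V$ and $\Omega$ with the corresponding pair
$$
V^0:=\cK\left(\frac z{L^2+|x|^2}\right),\qquad\Omega^0:=-\Delta_*\frac z{L^2+|x|^2}=\frac{z(14L^2+6|x|^2)}{(L^2+|x|^2)^3},
$$
where $L$ is fixed so large that $|\nabla V^0|\le1/12$. Put $w:=V-V^0$ and $\zeta:=\Omega-\Omega^0$. For each profile, $\nabla^nw=O(|x|^{-3-n})$ and $\nabla^n\zeta=O(|x|^{-5-n})$, which justifies the integrations by parts below.

In this section, integrals with no domain indicated are over $\R^3_+=\{z>0\}$. If $g$ and $\phi$ are axisymmetric and $g=0$ on $\{z=0\}$, then
\begin{align}\label{ibp}
\int\phi\,\cN g&=\int g\left\{\left(\frac x2-V\right)\cdot\nabla\phi-\nu\left(\partial_r^2\phi-\frac1r\partial_r\phi+\partial_z^2\phi\right)\right\}\nonumber\\
&\quad+\nu\int_{\{z=0\}}\phi\,\partial_zg\,dx'+4\pi\nu\int_0^\infty(\phi g)(0,z)\,dz.
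\end{align}
For a smooth function $j$ of one variable we have
\begin{equation}\label{chain}
\cN(j(g))=j'(g)\cN g-\nu j''(g)|\nabla g|^2+\tfrac32\left(gj'(g)-j(g)\right).
\end{equation}
Our main test function is $\phi_0:=\jb r+z$. On $\R^3_+$ it satisfies
\begin{equation}\label{phi0}
|\nabla\phi_0|\le2,\qquad x\cdot\nabla\phi_0\ge(r+z-1)_+,\qquad-1\le\partial_r^2\phi_0-\frac1r\partial_r\phi_0+\partial_z^2\phi_0\le0.
\end{equation}

\begin{lem}\label{basic}
We have $\Omega\ge0$ on $\R^3_+$ and $V_r\ge0$ on $\{z=0\}$. Moreover,
\begin{equation}\label{b1}
\|w\|+\int\jb x|\cN\zeta|+\int\Omega^0|V|+\int\jb x\zeta_-\le C
\end{equation}
and
\begin{equation}\label{b2}
\int_{\{z=0\}}|w_r|\,dx'\le\int r|\zeta|,\qquad\int\frac{|w_z|}z\le C\int r|\zeta|.
\end{equation}
\end{lem}

\begin{proof}
1. We first use the energy method around a background with small gradient, as in \cite{BT}. The error made by $V^0$ in the profile equation is at most $C\jb x^{-3}$. Testing the equation for $w$ with $w$ on $\R^3$ gives
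$$
\nu\|\nabla w\|^2+\tfrac14\|w\|^2\le\tfrac1{12}\|w\|^2+C\|w\|.
$$
Hence $\|w\|\le C$, and so $\int\Omega^0|V|\le C$. Since $|(3+x\cdot\nabla)\Omega^0|\le C\jb x^{-5}$, we also have
$$
|\cN\zeta|=|\cN\Omega^0|\le C\jb x^{-5}+C\jb x^{-4}|w|,
$$
which bounds the second term of \eqref{b1}.

\par 2. Fix a smooth convex $j$ with $j=0$ on $[-1,\infty)$ and $j'=-1$ on $(-\infty,-2]$, and let $j_\delta(a)=\delta j(a/\delta)$. Then $0\le j_\delta(a)\le a_-$, $j_\delta(a)\to a_-$ as $\delta\to0$, and
$$
0\le aj_\delta'(a)-j_\delta(a)\le\min\{a_-,2\delta\}.
$$
The function $g_\delta=j_\delta(\Omega)1_{\{z>0\}}$ is smooth and has compact support in $\R^3_+$. Formula \eqref{ibp} with $\phi=1$ gives $\int\cN g_\delta\ge0$. By \eqref{chain}, $\cN g_\delta$ is the sum of a nonpositive term and a term that tends to $0$ in $L^1$; here we use $\Omega_-\le|\zeta|\in L^1(\R^3_+)$. Thus $\cN g_\delta\to0$ in $L^1$. Consequently $\Omega_-1_{\{z>0\}}$ is a nonnegative Lipschitz weak solution of $\cN g=0$ in the complement of the axis. It vanishes for $z<0$, so it vanishes identically by the strong maximum principle. This proves $\Omega\ge0$ on $\R^3_+$, and hence $\zeta_-\le\Omega^0$ there.

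\par 3. Apply \eqref{ibp} and \eqref{chain} to $j_\delta(\zeta)$ with $\phi=\phi_0$. The terms containing $\nu$ have a favorable sign, and letting $\delta\to0$ gives
$$
\frac12\int\zeta_-\,x\cdot\nabla\phi_0\le\int\phi_0|\cN\zeta|+2\int\Omega^0|V|\le C.
$$
Together with \eqref{phi0} and $\zeta_-\le\Omega^0$, this completes the proof of \eqref{b1}.

\par 4. We have $-\Delta w=\cK\zeta$, and $\zeta$ is odd in $z$. Writing $\bar y=(y',-y_3)$, we obtain
\begin{align*}
w(x',0)&=\frac1{2\pi}\int\frac{y_3}{|(x',0)-y|^3}\,y'\zeta(y)\,dy,\\
w_z(x)&=\frac1{4\pi}\int\left(\frac1{|x-y|^3}-\frac1{|x-\bar y|^3}\right)(x'-y')\cdot y'\,\zeta(y)\,dy.
\end{align*}
The first kernel is the Poisson kernel, whose integral in $x'$ is $1$. For the second,
$$
\int_{\R^2}|x'-y'|\left(\frac1{|x-y|^3}-\frac1{|x-\bar y|^3}\right)dx'=2\pi\log\frac{z+y_3}{|z-y_3|},
$$
and the integral of the right side over $(0,\infty)$ against $dz/z$ is a finite constant independent of $y_3$. This proves \eqref{b2}. The first formula also holds with $V,\Omega$ in place of $w,\zeta$. Pair each $y$ satisfying $x'\cdot y'>0$ with its reflection in the plane orthogonal to $x'$, which is farther from $(x',0)$. As $\Omega\ge0$, we find $V_r\ge0$ on $\{z=0\}$.
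\end{proof}

The next proof uses a variant of the identities for the radial and vertical moments of an odd axisymmetric vorticity that appear in the work of Choi and Jeong \cite{CJ}.

\begin{lem}\label{moment}
If $\kappa(V)\le2/3$, then $\int\jb x|\zeta|\le C$.
\end{lem}

\begin{proof}
1. Apply \eqref{ibp} with $g=\zeta$ and $\phi=\phi_0$. Since $\Omega\ge0$, we have $\partial_z\zeta\ge-\partial_z\Omega^0$ on the plane and $\zeta\ge-\Omega^0$ on the positive axis. By this, \eqref{phi0} and \eqref{b1}, each of the three terms containing $\nu$ is at least $-C$. Using \eqref{b1} again,
\begin{equation}\label{m1}
\frac12\int|\zeta|\,x\cdot\nabla\phi_0\le\int\Omega\,V\cdot\nabla\phi_0+C.
\end{equation}
Now $\Omega\,dx=2\pi(\partial_rV_z-\partial_zV_r)\,drdz$ and $\partial_rV_r+V_r/r+\partial_zV_z=0$. Integrating by parts in the quadrant $r,z>0$ yields
$$
\int\Omega\,V\cdot\nabla\phi_0=\frac12\int_{\{z=0\}}\frac{V_r^2}{\jb r}\,dx'+\int\frac{rV_rV_z}{\jb r^3}-D,
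$$
where
$$
D:=\pi\int_0^\infty V_z(0,z)^2dz+\int\frac{V_r^2}{r^2}.
$$
The middle integral is at most $C\|w\|^2+C\int\jb r^{-2}\jb x^{-2}\le C$. On the plane, $0\le V_r\le2r/3$ and $0\le V^0_r\le r/12$, so
$$
V_r^2=(V_r+V_r^0)w_r+(V_r^0)^2\le\tfrac34r|w_r|+C\jb r^{-2}.
$$
By \eqref{b2}, the term on the plane is at most $\frac38\int r|\zeta|+C$. Inserting these bounds and \eqref{phi0} into \eqref{m1} gives
$$
\frac18\int|x||\zeta|+D\le\frac12\int|\zeta|+C.
$$
With $\chi_8(x)=\chi(x/8)$, it follows that
\begin{equation}\label{m2}
\frac1{16}\int|x||\zeta|+D\le\frac12\int\chi_8\Omega+C.
\end{equation}

\par 2. Another integration by parts gives
$$
\int\chi_8\Omega=2\pi\int_0^\infty(\chi_8V_r)(r,0)\,dr-2\pi\int_0^\infty(\chi_8V_z)(0,z)\,dz+\int\left(\frac{V_r}r\partial_z\chi_8-V_z\frac{\partial_r\chi_8}r\right).
$$
The right side is at most $C+C\sqrt D$. Hence \eqref{m2} bounds $D$, $\int|x||\zeta|$ and $\int\chi_8\Omega$, and the lemma follows.
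\end{proof}

\begin{proof}[Proof of Proposition \ref{open}]
Assume $\kappa(V)\le2/3$. We show that $\nu$ is bounded below by a positive universal constant.

\par 1. For $k\ge1$ let $g_k=k\Omega/(k+\Omega)$ on $\R^3_+$. This is a concave function of $\Omega$, so \eqref{chain} gives
$$
\cN g_k\ge-\frac32\,\frac{k\Omega^2}{(k+\Omega)^2}.
$$
By Lemma \ref{moment},
$$
\int_1^\infty\left(\int\frac{k\Omega^2}{(k+\Omega)^2}\right)\frac{dk}k=\int\frac{\Omega^2}{1+\Omega}\le\int\left(|\zeta|+(\Omega^0)^2\right)\le C.
$$
Given $K\ge2$, we may therefore pick $k\in[1,K]$ so that $g=g_k$ satisfies
\begin{equation}\label{c1}
\int(\cN g)_-\le\frac C{\log K}.
\end{equation}
Note that $0\le g\le\min\{K,\Omega\}$ and $|g-\Omega^0|\le|\zeta|+(\Omega^0)^2$.

\par 2. Given $\delta>0$, fix a smooth $\psi(z)\in[0,1]$ that vanishes near $0$, equals $1$ for $z\ge1$, and satisfies $|z\psi'|\le\delta$. For $R\ge2$, let $\chi_R(x)=\chi(x/R)$ and use \eqref{ibp} with $\phi=\chi_R\psi$. The terms containing $\nu$ are at most $C(K,R,\delta)\nu$.

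On the half shell $R\le|x|\le2R$, Lemma \ref{moment} shows that $g\psi$ differs from $6z/|x|^4$ by at most $C/R$ in $L^1$. In particular $\|g\psi\|_{L^2}\le C\sqrt K$ there. Since $\int6z|x|^{-4}\,\frac x2\cdot\nabla\chi_R=-3\pi$, and $|V^0|\le C/R$ on the shell,
$$
\int g\psi\left(\frac x2-V\right)\cdot\nabla\chi_R\le-3\pi+\frac{C\sqrt K}R.
$$
For the remaining term we use $|V_z^0|\le z$, \eqref{b2} and Lemma \ref{moment}:
$$
\int g\chi_R\,\psi'\left(\frac z2-V_z\right)\le C\delta\int_{\{0<z<1\}}\Omega+K\delta\int\frac{|w_z|}z\le CK\delta.
$$
Comparing with \eqref{c1}, we arrive at
$$
3\pi\le\frac C{\log K}+\frac{C\sqrt K}R+CK\delta+C(K,R,\delta)\nu.
$$
Choose $K$, and then $R$ and $\delta$, so that each of the first three terms on the right is at most $1$. This gives the lower bound on $\nu$.
\end{proof}

We now return to the normalization \eqref{prof}. We will need a profile for which the paths separate slowly in similarity variables.

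\begin{cor}\label{orbit}
There are a profile $V$ and a positive, bounded, increasing solution of $\dot\xi=f(\xi)$ on $(-\infty,0]$ such that $\ell:=\dot\xi$ satisfies
\begin{equation}\label{ell}
ce^{s/20}\le\ell(s)\le\xi(s)/20\quad(s\le0),\qquad\int_{-\infty}^0\ell\,ds<\infty,
\end{equation}
for some $c>0$.
\end{cor}

\begin{proof}
The functional $\kappa$ is continuous on $W^{1,\infty}$ and $\kappa(0)=0$. By Propositions \ref{branch} and \ref{open}, for each $\delta\in(0,1/6)$ there is a profile with $\kappa(V)=1/2+\delta$, and these profiles are bounded in $W^{3,\infty}$. The function $g(r)=f(r)/r$ extends to a smooth even function with $\sup g=\delta$ and $|g''|\le C$. As $\delta-g\ge0$ on $\R$, Taylor's formula gives $|g'|^2\le C(\delta-g)$.

Let $\xi_*\ge0$ be the left endpoint of a component of $\{r>0:g(r)>0\}$. Then $f(\xi_*)=0$, $g(\xi_*)\ge0$ and $\xi_*\le2\|V\|_{L^\infty}$. Thus
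$$
f'(\xi_*)=g(\xi_*)+\xi_*g'(\xi_*)\le C\sqrt\delta<1/20
$$
for small $\delta$. Choose $\xi(0)$ in the component so that $f'\le1/20$ on $[\xi_*,\xi(0)]$. Then $\xi(s)\to\xi_*$ as $s\to-\infty$, $\ell=f(\xi)\le(\xi-\xi_*)/20$, and $\dot\ell=f'(\xi)\ell\le\ell/20$. These facts imply \eqref{ell}.
\end{proof}

From now on $V$, its amplitude $A$, and $\xi$ are fixed as in Corollary \ref{orbit}, and constants may depend on them.

\section{Linear estimates}\label{LE}
The elastic force will be concentrated in a horizontal layer of thickness $h\in(0,1]$. We measure the velocity it produces with the Fourier multiplier $M$ whose symbol is
$$
m(k)=\jb{k'}^{1/2}\left(1+|k'|^2+h^2k_3^2\right).
$$
The space variable is now called $y=(y',y_3)$.

\begin{lem}\label{mult}
The following bounds hold with $C$ independent of $h$. First, for $g\in L^6$ with $\nabla g\in H^4$,
\begin{equation}\label{prod}
\|M(gw)\|\le C\|\nabla g\|_{H^4}\|Mw\|,\qquad\|M(w\otimes w)\|\le C\|Mw\|\,\|Mw\|_{H^1}.
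\end{equation}
Next, if $\tilde w(y',\beta)=w(y',h\beta)$, then
\begin{equation}\label{trace}
\sup_\beta\sum_{|n|\le2}\|\partial^n\tilde w(\cdot,\beta)\|_{H^1(\R^2)}\le C\|Mw\|_{H^1},\qquad\|w\|_{L^\infty}\le Ch^{-1/2}\|Mw\|.
\end{equation}
Finally, if $G(y)=h^{-1}q(y',y_3/h)$, then
\begin{equation}\label{dual}
\|MG\|_{H^{-1}}\le C\sum_{|n|\le2}\int_\R\|\partial^nq(\cdot,\beta)\|_{L^2(\R^2)}\,d\beta.
\end{equation}
\end{lem}

\begin{proof}
We use the identity
\begin{equation}\label{k3}
\int_\R\jb k^{-2}dk_3=\pi\jb{k'}^{-1}.
\end{equation}
The symbol satisfies
$$
m(k+l)\le Cm(k)\jb l^{5/2}\quad\text{and}\quad m(k+l)\le C\left(m(k)\jb{l'}^{1/2}+m(l)\jb{k'}^{1/2}\right).
$$
By the Cauchy-Schwarz inequality, $\|\jb l^{5/2}\hat g\|_{L^1}\le C\|\nabla g\|_{H^4}$ and $\|\jb{l'}^{1/2}\hat w\|_{L^1}\le C\|Mw\|_{H^1}$. Young's inequality now gives \eqref{prod}. By \eqref{k3},
$$
\jb{k'}^2\left(\int_\R(1+|k'|^2+h^2k_3^2)|\hat w|\,dk_3\right)^2\le\pi\int_\R\jb k^2m^2|\hat w|^2dk_3,
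$$
and integrating in $k'$ gives the first part of \eqref{trace}. The second part is the embedding $H^2\subset L^\infty$ applied to $\tilde w$. Lastly, let $q_1=(1-\Delta)q$. The Fourier transform of $MG$ is $\jb{k'}^{1/2}\hat q_1(k',hk_3)$, so \eqref{k3} gives
$$
\|MG\|_{H^{-1}}^2\le C\int_{\R^2}\sup_{k_3}|\hat q_1(k',k_3)|^2dk'.
$$
Minkowski's inequality then yields \eqref{dual}.
\end{proof}

Let $\cH$ be the space of symmetric, divergence free fields in $L^2(\R^3)$, let $\PP$ be the Leray projection, and set
$$
\cL_0:=\Delta+\tfrac12+\tfrac12y\cdot\nabla,\qquad\cL W:=\cL_0W-\PP\nabla\cdot(V\otimes W+W\otimes V).
$$
For symmetric $G$, we consider the equation
\begin{equation}\label{lin}
\partial_sW=\cL W+\PP G.
\end{equation}
In the variables $t=e^s$, $x=\sqrt t\,y$ this is a Stokes system with lower order terms that are smooth and bounded on compact subintervals of $t>0$. So it has the usual uniqueness, energy and smoothing properties. We do not know whether $\cL$ is stable, and we handle its possible growing modes by a choice of the initial value.

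We now let $h=h(s)\in(0,1]$ vary, with $|\dot h|\le C_0h$. For an interval $J$ and a number $\gamma$, define
\begin{align*}
\|W\|_{X(J)}^2&:=\sup_Je^{-2\gamma s}\|MW\|^2+\int_Je^{-2\gamma s}\|MW\|_{H^1}^2ds,\\
\|G\|_{Y(J)}^2&:=\int_Je^{-2\gamma s}\|MG\|_{H^{-1}}^2ds.
\end{align*}

\begin{lem}\label{dich}
There are $\gamma\in(1/5,1/4)$, a finite dimensional subspace $\cH_+\subset\cH\cap H^\infty$ and a constant $C=C(C_0)$ with the following property. For every interval $J=[s_1,s_0]$ of integer length there is a bounded linear map $\mathcal T:Y(J)\to\cH_+$ such that the solution of \eqref{lin} with $W(s_1)=\mathcal TG$ satisfies
$$
\|W\|_{X(J)}\le C\|G\|_{Y(J)}.
$$
\end{lem}

\begin{proof}
1. Let $S=e^{\cL}$ on $\cH$. We have $\|e^{\cL_0}\|\le e^{-1/4}$ and
$$
(S-e^{\cL_0})w=-\int_0^1e^{(1-\tau)\cL_0}\PP\nabla\cdot\left(V\otimes e^{\tau\cL}w+e^{\tau\cL}w\otimes V\right)d\tau.
$$
The operator $e^{(1-\tau)\cL_0}\PP\nabla\cdot$ has norm at most $C(1-\tau)^{-1/2}$ on $L^2$. For $\tau>0$, $e^{\tau\cL}$ maps $\cH$ into $H^1$, and multiplication by $V$ is compact from $H^1$ to $L^2$. By dominated convergence, $S-e^{\cL_0}$ takes weakly null sequences to strongly null ones, so it is compact.

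Hence the spectrum of $S$ outside the unit disc consists of finitely many eigenvalues of finite multiplicity. Pick $\gamma\in(1/5,1/4)$ so that none of them has modulus $e^\gamma$. Let $P_+$ be the spectral projection for those of larger modulus, $P_-=I-P_+$, and $\cH_+=P_+\cH$, which may be $\{0\}$. Then $\cH_+=S\cH_+\subset H^\infty$, and for some $\delta>0$
\begin{equation}\label{split}
\|S^nP_-\|\le Ce^{(\gamma-\delta)n},\qquad\|S^{-n}P_+\|\le Ce^{-(\gamma+\delta)n}\qquad(n\ge0).
\end{equation}

\par 2. Let $N=s_0-s_1$ and $w_n=W(s_1+n)$. Then $w_{n+1}=Sw_n+g_n$, where $g_n$ depends linearly on $G$ and $\|g_n\|\le C\|G\|_{L^2(s_1+n,s_1+n+1;H^{-1})}$. Define
$$
\mathcal TG:=-\sum_{j=0}^{N-1}S^{-1-j}P_+g_j.
$$
If $w_0=\mathcal TG$, then
$$
w_n=\sum_{0\le j<n}S^{n-1-j}P_-g_j-\sum_{n\le j<N}S^{n-1-j}P_+g_j.
$$
By \eqref{split} and Young's inequality, $\sum e^{-2\gamma n}\|w_n\|^2\le C\sum e^{-2\gamma n}\|g_n\|^2$. The energy estimate on unit intervals and the equivalence of norms on $\cH_+$ then give
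\begin{equation}\label{low}
e^{-2\gamma s_1}\|W(s_1)\|_{H^3}^2+\int_Je^{-2\gamma s}\|W\|^2ds\le C\|G\|_{Y(J)}^2.
\end{equation}

\par 3. Since $|\partial_sm|+|k\cdot\nabla m|\le Cm$, equation \eqref{lin} and \eqref{prod} imply
$$
\frac12\frac d{ds}\|MW\|^2+\|\nabla MW\|^2\le\left(C\|MW\|+\|MG\|_{H^{-1}}\right)\|MW\|_{H^1}.
$$
Splitting frequencies shows that $\|MW\|\le\delta\|\nabla MW\|+C_\delta\|W\|$ for every $\delta>0$. Therefore
$$
\frac d{ds}\|MW\|^2+\|MW\|_{H^1}^2\le C\|W\|^2+C\|MG\|_{H^{-1}}^2.
$$
We multiply by $e^{-2\gamma s}$, integrate, and apply \eqref{low}.
\end{proof}

\section{Thin layer estimates}\label{TL}
We treat both theorems at once. Let $s_0<0$ be a number to be fixed below, let $\eps>0$ be small depending on $s_0$, and let
$$
\mu=\eps^2\quad\text{or}\quad\mu=0.
$$
Constants $C,c$ do not depend on $s_0$ or $\eps$. We use the variables $s=\log t$ and $y=x/\sqrt t$, and in this section $r=|y'|$. Our solution starts at the time $t_1=e^{s_1}$, where $s_1$ is determined by
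$$
s_0-s_1\in\N,\qquad\eps^{5/9}\le t_1<e\,\eps^{5/9}.
$$

\medskip\noindent
{\bf The velocity}. We split $Au_*=u_0+u_\infty$, where
$$
u_0:=A\,\cK\left(\chi z/|x|^2\right)
$$
is the datum of Theorem \ref{main}. The field $Z(y,s):=\sqrt t\,u_\infty(\sqrt t\,y)$ vanishes for $|y|\le e^{-s/2}$ and satisfies $|\nabla^nZ|\le C_n|y|^{-1-n}$. Also $V-Z(s)\in H^\infty$. We write the velocity in \eqref{red} as
\begin{equation}\label{ansatz}
u(x,t)=t^{-1/2}(V-Z+W)(y,s).
\end{equation}
Then $W$ solves \eqref{lin} with
\begin{align}
G&=G_0+\nabla\cdot(Z\otimes W+W\otimes Z-W\otimes W)-t^2\Pi^2y',\label{G}\\
G_0&=-\Delta Z+\nabla\cdot(V\otimes Z+Z\otimes V-Z\otimes Z).\nonumber
\end{align}
The bounds on $Z$ give
\begin{equation}\label{Z}
\|G_0\|_{H^2}\le Ce^{3s/4},\qquad\|\nabla Z\|_{H^4}\le Ce^{s/4}.
\end{equation}

\medskip\noindent
{\bf The layer}. Put
$$
h(s):=\frac{\eps\,e^{-3s/2}}{\xi(s)\ell(s)},\qquad R:=\eps^{-1/20},\qquad d(r):=f'(r)+\frac{f(r)}r.
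$$
The function $d$ is smooth and bounded, with bounded derivatives. From $\dot\xi=f(\xi)$ and $\nabla\cdot V=0$ we get
\begin{equation}\label{hdot}
\dot h/h=-\tfrac32-d(\xi),\qquad\partial_zV_z(r,0)=-1-d(r).
\end{equation}
By \eqref{ell}, $h\ge c\eps$ and $h\ell^{-2}\le C\eps\,t^{-17/10}\le C\eps^{1/18}$ on $[s_1,s_0]$. Hence
\begin{equation}\label{small}
Rh\ell^{-2}+R\mu\ell^{-3}\le C\eps^{1/180}\quad\text{on }[s_1,s_0].
\end{equation}
In particular, section \ref{LE} applies with this $h$. We define coordinates $(\alpha,\beta)$ and a function $\theta$ by
$$
r=\xi(s)+\ell(s)\alpha,\qquad y_3=h(s)\beta,\qquad\Pi=\eps^{-1/2}\theta(\alpha,\beta,s).
$$
For axisymmetric integrands,
\begin{equation}\label{vol}
dx=2\pi\eps\,\frac r\xi\,d\alpha\,d\beta.
\end{equation}
Let $Q_j:=(-j,j)\times(-jR,jR)$ in the $(\alpha,\beta)$ plane. On $Q_4$ we have $\frac45\xi\le r\le\frac65\xi$ and $|y_3|\le1$, so $Z=0$ there once $s_0$ is sufficiently negative. Fix $\eta\in C^\infty_c((-4,4)^2)$ with $0\le\eta\le1$ and $\eta=1$ on $[-3,3]^2$, and set
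$$
\vartheta:=\eta(\alpha,\beta/R)\,\theta.
$$

\medskip\noindent
{\bf The initial data}. Fix $\theta_0\in C^\infty_c((-1,1)^2)$, even in $\beta$, with $0\le\theta_0\le1$ and $\|\theta_0\|=1$. For each $W_1\in\cH_+$, section \ref{SS} provides a smooth solution of \eqref{red} for $t\ge t_1$ with
\begin{equation}\label{data}
W(s_1)=W_1,\qquad\theta(s_1)=\theta_0.
\end{equation}
Norms of $\theta$ and $\vartheta$ are always taken with respect to $d\alpha\,d\beta$.

\begin{lem}\label{layer}
Let $s_0$ be sufficiently negative and $\eps$ sufficiently small. Suppose the solution with data \eqref{data} satisfies $\|W\|_{X([s_1,s_2])}\le1$ for some $s_2\in[s_1,s_0]$. Then for $s\in[s_1,s_2]$,
\begin{gather}
|\theta|\le e^{-9R}\quad\text{outside }Q_2,\label{L1}\\
\|\vartheta\|\ge\tfrac12,\qquad\sum_{|n|\le2}\|e^{\jb\beta/2}\partial^n\vartheta\|\le C,\label{L2}\\
\|M(t^2\Pi^2y')\|_{H^{-1}}\le Ce^{7s/20}.\label{L3}
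\end{gather}
\end{lem}

\begin{proof}
1. By \eqref{red} and \eqref{hdot}, in $Q_4$ we have
\begin{equation}\label{theta}
\partial_s\theta+a_1\partial_\alpha\theta+a_2\partial_\beta\theta=\nu_1\partial_\alpha^2\theta+\nu_2\partial_\beta^2\theta,\qquad\nu_1=\frac\mu{\ell^2},\quad\nu_2=\frac\mu{h^2},
\end{equation}
where
\begin{align*}
a_1&=\frac{f(r)-f(\xi)-f'(\xi)(r-\xi)}\ell+\frac{V_r(r,h\beta)-V_r(r,0)-3\mu/r}\ell+\frac{W_r(r,h\beta)}\ell,\\
a_2&=\beta\,(d(\xi)-d(r))+\frac{V_z(r,h\beta)-h\beta\,\partial_zV_z(r,0)}h+\frac{W_z(r,h\beta)}h.
\end{align*}
We estimate each term together with its derivatives in $(\alpha,\beta)$ of order at most two. As $r-\xi=\ell\alpha$, the first terms are at most $C\ell$ and $C\ell\jb\beta$, respectively. The second terms are at most $C(hR\ell^{-1}+\mu\ell^{-2})$ and $ChR\jb\beta$, so by \eqref{small} they obey the same bounds as the first. For the third terms we use \eqref{trace}, the inequality $dy'=2\pi r\ell\,d\alpha\ge\ell^2d\alpha$, and the formula
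$$
\frac{W_z(r,h\beta)}h=-\int_0^\beta(\nabla_{y'}\cdot W')(r,h\beta')\,d\beta',
$$
where $W'$ is the horizontal part of $W$. The result is that, for $|n|\le2$ and $|\beta|<4R$,
\begin{equation}\label{drift}
\|\partial^na_1(\cdot,\beta)\|_{L^2(-4,4)}\le\Lambda,\qquad\|\partial^na_2(\cdot,\beta)\|_{L^2(-4,4)}\le\Lambda\jb\beta,\qquad R\nu_1+\nu_2\le\Lambda,
\end{equation}
with
$$
\Lambda(s):=C\ell+C\ell^{-2}\|MW\|_{H^1}.
$$
For the last inequality in \eqref{drift} we used \eqref{small} and $\nu_2\le t^3\xi^2\ell^2$. The Sobolev inequality in $\alpha$ also gives
\begin{equation}\label{drift2}
|a_1|+|\nabla a_1|\le C\Lambda,\qquad|a_2|+|\nabla a_2|\le C\Lambda\jb\beta\qquad\text{in }Q_4.
\end{equation}
By \eqref{ell}, the hypothesis on $W$, and $\gamma>1/5$,
\begin{equation}\label{Lam}
\int_{s_1}^{s_2}\Lambda\,ds\le C\int_{-\infty}^{s_0}\ell\,ds+Ce^{s_0/10}.
\end{equation}
This is as small as we wish if $s_0$ is sufficiently negative.

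\par 2. Fix a smooth $\psi:\R^2\to[0,1]$ that equals $0$ on $[-1,1]^2$ and $1$ outside $(-2,2)^2$, and let
$$
\Phi:=\exp\left(C_1R\int_{s_1}^s\Lambda-10R\,\psi(\alpha,\beta/R)\right).
$$
Then $\partial_s\Phi=C_1R\Lambda\Phi$. By \eqref{drift} and \eqref{drift2}, the other terms of \eqref{theta}, evaluated on $\Phi$, are at most $CR\Lambda\Phi$ in absolute value. Outside $Q_2$, $\Phi$ depends only on $s$. For a large fixed $C_1$, $\Phi$ is therefore a supersolution of the second equation of \eqref{red} on all of $\R^3$. As $\Phi(s_1)\ge\theta_0\ge0$, we get $|\theta|\le\Phi$. Taking $s_0$ so negative that $C_1\int\Lambda\le1$, we obtain \eqref{L1}.

If $\mu=0$, the same argument applies to every positive power of $\Phi$, so $\theta=0$ outside $Q_2$.

\par 3. We claim that for small $\eps$
\begin{equation}\label{tail}
\max_{|n|\le3}|\partial^n\theta|\le e^{-8R}\ \text{ in }Q_4\setminus Q_3,\qquad\|t^2\eps^{-1}(\theta^2-\vartheta^2)y'\|_{H^2(dy)}\le\eps.
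\end{equation}
This is clear if $\mu=0$, so let $\mu=\eps^2$. We first show that every Sobolev norm of $U=(u,b)$ is bounded by a power of $1/\eps$.

By \eqref{trace}, $|u|\le C\eps^{-1}$, and by the maximum principle $|\Pi|\le\eps^{-1/2}$. The equation $\partial_tb+(u\cdot\nabla)b-\mu\Delta b=\Pi u^\perp$ then gives $|b|\le C\eps^{-3/2}$. The hypothesis gives $\|W_1\|\le1$, so each $H^N$ norm of $U(t_1)$ is bounded by a power of $1/\eps$. By \eqref{energy}, so is $\|U(t)\|$. The standard product estimate gives
$$
\frac d{dt}\|U\|_{H^N}^2+2\mu\|\nabla U\|_{H^N}^2\le C_N\eps^{-3/2}\|U\|_{H^N}\|\nabla U\|_{H^N}.
$$
Inserting $\|U\|_{H^N}\le\eps^4\|\nabla U\|_{H^N}+C_N\eps^{-4N}\|U\|$ and using Young's inequality, we bound $\frac d{dt}\|U\|^2_{H^N}$ by a power of $1/\eps$. As $t\le1$, the assertion on $U$ follows.

All derivatives of $\Pi$ and $\theta$ are thus bounded by powers of $1/\eps$, while $e^{-R}$ is smaller than any power of $\eps$. Interpolating on unit squares between \eqref{L1} and the $C^{30}$ bound gives the first part of \eqref{tail}. For the second part, note that $\Pi^2x'=\Pi\,(b_2,-b_1,0)$. The $H^4$ norm of the function in question is thus bounded by a power of $1/\eps$, and by \eqref{L1} its $L^2$ norm is bounded by $e^{-9R}$ times such a power. Interpolation completes the proof of \eqref{tail}.

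\par 4. The function $\vartheta$ has compact support in $Q_4$ and solves \eqref{theta} with an added source $\Gamma$, which collects the terms where derivatives fall on the cutoff. By \eqref{drift} and \eqref{tail},
$$
\sum_{|n|\le2}\|e^{\jb\beta}\partial^n\Gamma\|\le CR^2e^{-4R}\Lambda\le\Lambda.
$$
To absorb the linear growth of $a_2$ we use a weight whose rate decreases in time. Set
$$
\tau(s)=1-C_2\int_{s_1}^s\Lambda,\qquad I(\beta,s)=\sum_{|n|\le2}\int_\R|\partial^n\vartheta|^2d\alpha,\qquad E(s)=\int_\R e^{2\tau\jb\beta}I\,d\beta.
$$
Note that $|\vartheta|+|\nabla\vartheta|\le CI^{1/2}$ pointwise. For $|n|\le2$, the commutator $[\partial^n,a\cdot\nabla]\vartheta$ is a sum of products of the types $\nabla a\,\nabla\vartheta$, $\nabla a\,\nabla^2\vartheta$ and $\nabla^2a\,\nabla\vartheta$. By \eqref{drift} and \eqref{drift2}, its norm in $L^2(d\alpha)$ is at most $C\Lambda\jb\beta I^{1/2}$ for each $\beta$. After integration by parts, the transport and diffusion terms contribute to $\dot E$ at most
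$$
\sum_{|n|\le2}\iint|\partial^n\vartheta|^2\left(\nabla\cdot\big(ae^{2\tau\jb\beta}\big)+\nu_2\partial_\beta^2e^{2\tau\jb\beta}\right)d\alpha\,d\beta.
$$
So, as long as $\tau\in[1/2,1]$,
$$
\dot E\le(C-2C_2)\Lambda\int_\R\jb\beta e^{2\tau\jb\beta}I\,d\beta+C\Lambda E^{1/2}.
$$
We fix $C_2$ so that the first term is nonpositive, and then use \eqref{Lam} to ensure $\tau\ge1/2$. It follows that $E\le C$. In turn $\frac d{ds}\|\vartheta\|^2\ge-C\Lambda$, while $\|\vartheta(s_1)\|=1$. Another use of \eqref{Lam} gives \eqref{L2}.

\par 5. By the definition of $h$,
$$
t^2\eps^{-1}\vartheta^2y'=h^{-1}q(y',y_3/h),\qquad q=\frac{e^{s/2}}{\xi\ell}\,\vartheta^2y'.
$$
On the support of $q$ we have $16\ell\le|y'|\le2\xi$ and $dy'\le C\,d\alpha$, and each derivative in $y'$ costs at most a factor $C/\ell$. Moreover $\|\partial^n(\vartheta^2)\|_{L^2(d\alpha)}\le CI$ for $|n|\le2$. Therefore \eqref{dual} and \eqref{ell} give
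$$
\|M(t^2\eps^{-1}\vartheta^2y')\|_{H^{-1}}\le Ce^{s/2}\ell^{-3}E\le Ce^{7s/20}.
$$
By \eqref{tail}, the rest of $t^2\Pi^2y'$ contributes at most $C\eps\le Ce^{s}$. This proves \eqref{L3}.
\end{proof}

\begin{prop}\label{exist}
There is $s_0<0$ such that, for all small $\eps$, some $W_1\in\cH_+$ gives a solution with $\|W\|_{X([s_1,s_0])}\le1$.
\end{prop}

\begin{proof}
If $\|W\|_{X([s_1,s_2])}\le1$, then \eqref{G}, \eqref{Z}, \eqref{prod} and \eqref{L3} imply
\begin{equation}\label{Gsmall}
\|G\|_{Y([s_1,s_2])}\le C\left(e^{(3/4-\gamma)s_0}+e^{s_0/4}+e^{\gamma s_0}+e^{(7/20-\gamma)s_0}\right)\le Ce^{s_0/10}.
\end{equation}
Let $\omega:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. For any $W_1\in\cH_+$, take the solution with data \eqref{data} and define
$$
\tilde G(s):=\omega\left(\|W\|_{X([s_1,s])}\right)G(s),\qquad s\in J:=[s_1,s_0].
$$
The norm inside $\omega$ is continuous and nondecreasing in $s$. So \eqref{Gsmall} gives $\|\tilde G\|_{Y(J)}\le Ce^{s_0/10}$ for every $W_1$. The map $W_1\mapsto\mathcal T\tilde G$ of the finite dimensional space $\cH_+$ to itself is continuous and has bounded range. By Brouwer's theorem it has a fixed point $W_1$.

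Let $\tilde W$ solve \eqref{lin} with initial value $W_1$ and source $\tilde G$. By Lemma \ref{dich},
$$
\|\tilde W\|_{X(J)}\le Ce^{s_0/10}\le1/4
$$
once $s_0$ is sufficiently negative. As long as $\|W\|_{X([s_1,s])}\le1/2$, which is the case at $s=s_1$, we have $G=\tilde G$ and hence $W=\tilde W$. By continuity, $W=\tilde W$ on all of $J$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{main0}]
Fix $s_0$ as in Proposition \ref{exist}, and put $T=e^{s_0}/2$. Let $(u,b)$ be the solution given there, and let $F$ have columns $b,0,0$. The solutions in the theorems are the translates $(u,F)(\cdot,t_1+t)$. For Theorem \ref{main} we take $\eps=\sqrt\mu$, and for Theorem \ref{main0} we take $\mu=0$ and $\eps\to0$. The conclusions of Lemma \ref{layer} hold for $t_1\le t\le2T$, and $t_1\to0$.

\par 1. By \eqref{ansatz},
$$
u(x,t_1)-u_0(x)=t_1^{-1/2}(V-Au_*+W_1)(x/\sqrt{t_1}).
$$
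The field $V-Au_*$ lies in $H^\sigma$ for $0\le\sigma<1/2$, and $W_1$ is bounded in $\cH_+$. Hence
$$
\|u(t_1)-u_0\|_{H^\sigma}\le C_\sigma t_1^{1/4-\sigma/2}\to0.
$$
By \eqref{vol}, $b(t_1)$ is supported in a set of measure at most $C\eps$, and $|b(t_1)|\le C(t_1/\eps)^{1/2}$. Since $\eps$ is comparable to $t_1^{9/5}$, its length scales $\sqrt{t_1}\,\ell$ and $\sqrt{t_1}\,h$ are at least $ct_1^{4/5}$. Thus
$$
\|b(t_1)\|\le Ct_1^{1/2},\qquad\|b(t_1)\|_{H^1}\le Ct_1^{-3/10},\qquad\|b(t_1)\|_{L^4}^4\le Ct_1^{1/5}.
$$
By interpolation $\|b(t_1)\|_{H^{1/2}}\le Ct_1^{1/10}$, and $(i)$ follows.

\par 2. By \eqref{small}, $\vartheta$ is supported in $|z|\le4\sqrt t\,hR\le C\eps^{1/180}$. By \eqref{L1}, $\Pi^2-\eps^{-1}\vartheta^2\to0$ uniformly. So $F\to0$ at each point off the plane $z=0$, and also weakly in $L^2$ by \eqref{energy}. Define
$$
\rho^\eps(x',t):=\int_\R\eps^{-1}\vartheta^2dz=\frac1{t\xi\ell}\int_\R\vartheta^2d\beta.
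$$
By \eqref{vol} and \eqref{L2},
$$
0\le\rho^\eps\le\frac C{t\xi\ell},\qquad1\le\int_{\R^2}\rho^\eps dx'\le C,\qquad\operatorname{supp}\rho^\eps(\cdot,t)\subset\left\{\frac45\le\frac{|x'|}{\sqrt t\,\xi}\le\frac65\right\},
$$
where $\xi$ and $\ell$ are evaluated at $\log t$. Along a subsequence of any given sequence, the translates of $\rho^\eps$ converge weak-$*$ in $L^\infty$, locally in $t>0$, to a function $\rho$. It has the same three properties for almost every $t\in(0,T)$. Then
$$
\nabla\cdot FF^t=-\Pi^2x'\longrightarrow-\rho(x',t)\,\delta_0(z)\,x'
$$
in the sense of distributions. By \eqref{energy}, $u$ is bounded in $L^\infty_tL^2_x\cap L^2_t\dot H^1_x$ and $\partial_tu$ is bounded in $L^\infty_tH^{-3}_x$. The Aubin-Lions lemma gives compactness of $u$ in $L^2_{\rm loc}$, and every limit solves \eqref{ghost}. This proves $(ii)$.

\par 3. Let $\varphi=\cK(\chi(x/L')z)$, with $L'$ so large that $B_{L'}$ contains all the annuli above. This field is smooth, compactly supported and divergence free, and it equals $(x',-2z)$ on $B_{L'}$. Suppose that a limit $(u,0)$ also solved \eqref{old} on $\R^3\times(T_1,T_2)$. Subtracting the momentum equation from \eqref{ghost} and testing with $\varphi$ would give $\int\rho(x',t)|x'|^2dx'=0$ for almost every $t\in(T_1,T_2)$. This contradicts $(ii)$, so $(iii)$ holds.

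\par 4. Finally let $\mu=\eps^2$, so that $\nu_2=t^3\xi^2\ell^2$. The inequality $\|\vartheta\|^2\le2\|\beta\vartheta\|\,\|\partial_\beta\vartheta\|$ and \eqref{L2} give $\|\partial_\beta\vartheta\|\ge c$. By \eqref{L1}, also $\|\partial_\beta\theta\|_{L^2(Q_4)}\ge c$ for small $\eps$. Using \eqref{vol}, we find for $t_1\le t\le2T$
$$
\mu\int_{\R^3}|\nabla F|^2dx\ge\mu\int_{\R^3}|x'|^2|\partial_z\Pi|^2dx\ge2\pi\nu_2\iint_{Q_4}\frac{r^3}\xi|\partial_\beta\theta|^2d\alpha\,d\beta\ge c\,t^3\xi^4\ell^2.
$$
The right side is a positive continuous function of $t>0$ that does not depend on $\mu$. This proves $(iv)$.
\end{proof}

\begin{rem}
Since $F$ has a single nonzero column $b$, both theorems also hold for the viscous incompressible MHD equations with resistivity $\mu$. A magnetic field that tends to zero initially can draw a fixed amount of energy from an unforced flow, exert a Lorentz force in the limit $\mu\to0$, and dissipate energy at a rate that stays bounded below.
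\end{rem}

\end{document}
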